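\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{TheoremA}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Warning}[Lemma]{Warning}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}\newcommand{\cV}{\mathcal V}\newcommand{\cG}{\mathcal G}
\newcommand{\sD}{\mathsf D}\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\req}{\rho_{\rm eq}}\newcommand{\Av}{\operatorname{Av}}

\title[Einstein relation in many-electron Mott hopping]{Einstein relation and Ohm's law in many-electron Mott variable-range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

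\begin{document}

\begin{abstract}
We study Mott variable-range hopping without the single-particle approximation. The model is an exclusion process with jumps of unbounded range on a marked point process, reversible for the Fermi--Dirac distributions. We work in any dimension, with a stationary ergodic environment satisfying moment conditions; this includes every Poisson process in dimension $d\ge2$. We prove that the steady current in a large periodic sample with field $\la$ is $\beta\chi D\la+o(|\la|)$, uniformly over bounded voltages. Here $\chi$ is the compressibility and $D$ is the diffusion matrix of the hydrodynamic limit, which we also derive. We identify the linear response of the steady state, and show that the restriction to bounded voltages is optimal among ergodic media. The proof rests on a decomposition of closed forms that needs no ellipticity, and on explicit observables that measure the chemical potential with no error from the disorder.

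\medskip
\noindent\emph{AMS subject classification}: 60K35, 60K37, 60G55, 82D30.

\noindent\emph{Keywords}: Mott variable-range hopping, non-gradient exclusion process, steady states, linear response, Einstein relation.
\end{abstract}
\maketitle

\section{Introduction}

At low temperature, the conduction electrons of a doped semiconductor occupy states that are exponentially localized around the impurities, and they move by phonon-assisted tunnelling. This is Mott variable-range hopping \cite{MA,SE}. Let $E_x$ be the energy of the state at the impurity $x$, let $\beta$ be the inverse temperature and let $\la\in\R^d$ be the external field. In suitable units, an electron hops from $x$ to an empty impurity $y$ at rate
\begin{equation}\label{phys}
\exp\big\{-|x-y|-\beta\{E_y-E_x-\la\cdot(y-x)\}_+\big\}.
\end{equation}
The Pauli principle forbids hops to occupied impurities. The result is an exclusion process on a random set, with random site energies and jumps of unbounded range. For $\la=0$ the Fermi--Dirac distributions are reversible.

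Most rigorous work concerns two mean-field versions of this process: a resistor network, and a single random walk whose rates incorporate the exclusion rule on average. For these, Mott's law was established in \cite{FSS,FM,F2} and invariance principles in \cite{CF,CFP}. Faggionato, Gantert and Salvi \cite{FGS} proved linear response and the Einstein relation for the random walk in dimension one. For a single particle in other random media, see \cite{GMP,GGN,BX}.

Much less is known about the exclusion process itself, which is of non-gradient type. For nearest-neighbour jumps on $\Z^d$, the hydrodynamic limit was obtained by Faggionato and Martinelli \cite{FMa} ($d\ge3$, independent energies) and by Quastel \cite{Q} (all $d$, under a quantitative mixing condition). Steady states of that lattice model with reservoirs are studied in \cite{MO}. Homogeneous non-gradient gases in a weak field are treated in \cite{BFG}, and uniformly elliptic bond disorder in \cite{FGW}. On point processes, the hydrodynamic limit is known for symmetric rates \cite{F1}. That proof uses duality, which fails for the rates \eqref{phys}.

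We prove the Einstein relation for the exclusion process with rates \eqref{phys}, in every dimension and at every electron density $\rho$. The relation compares two experiments. Without a field, a density profile relaxes according to a nonlinear heat equation with a diffusion matrix $D(\rho)$ (Theorem \ref{hydro}). With a field $\la$, a periodic sample of side $N$ reaches a steady state carrying a current $j_N(\la)$. Theorem \ref{einstein} states that
\[
j_N(\la)=\beta\chi(\rho)D(\rho)\la+o(|\la|)\qquad\text{as }N\to\infty,
\]
uniformly as long as the voltage $N|\la|$ stays bounded. This is Ohm's law, with the conductivity predicted by the Einstein relation \cite{Sp}. No mixing is assumed. In dimension one we need only the first exponential moment of the gaps, the condition for diffusivity in \cite{CF}. We also show that $D(\rho)$ tends to the diffusion matrix of one electron as $\rho\to0$. For the lattice model this is due to \cite{Q}.

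No unbounded range of voltages works for all ergodic media (Theorem \ref{sharp}). In dimension one, taking $N\to\infty$ before $\la\to0$ can give the wrong conductivity even for an independently diluted chain, in contrast with the single-particle theorem of \cite{FGS}. We do not settle that order of limits for a Poisson process in $d\geq 2$.

There are two main obstacles. First, Varadhan's non-gradient method \cite{V,KL} requires a description of closed forms, which is normally derived from a uniform diffusive spectral gap. Holes in the point process rule out such a gap. We combine Varadhan's cut-off by conditional expectations with a truncation in a random metric defined by the form itself. Truncation is a classical device in degenerate homogenization. Second, the disorder makes microscopic density gradients so noisy that \cite{FMa} needs $d\ge3$ and \cite{Q} needs mesoscopic long jumps and mixing. We replace the density by a \emph{probe}: a quasi-local observable whose equilibrium mean does not depend on the environment, and whose increments are explicit sums of currents. The name is borrowed from B\"uttiker's voltage probes \cite{Bu}. With these two tools the current is identified by weak compactness, in the spirit of two-scale convergence \cite{ZP}.

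\medskip
\noindent\textbf{Outline of the paper.} Section \ref{s2} contains the model and the results. Theorem \ref{closed} is proved in Sections \ref{s3} and \ref{s4}, Theorem \ref{cont} in Section \ref{s5}, and Theorem \ref{hydro} in Sections \ref{s6} and \ref{s7}. Sections \ref{s8} and \ref{s9} prove Theorems \ref{einstein} and \ref{sharp}. The appendices contain estimates on the environment and uniqueness for the limiting equation.

\section{Models and main results}\label{s2}

An environment $\omega$ is a locally finite subset of $\R^d$, $d\ge1$, whose points (\emph{sites}) carry marks $E_x\in[-E_*,E_*]$. For $z\in\Z^d$, let $\tau_z$ be the shift by $-z$ and let $n_z$ be the number of sites in the cube $C_z=z+[0,1)^d$. Let $R(z)$ be the distance from $z$ to $\{z':n_{z'}\ge1\}$. We write $\sum^0_x$ for a sum over the sites in $C_0$. We make the following assumptions on the law $\P$ of $\omega$.
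\begin{itemize}
\item[(A1)] $\P$ is stationary and ergodic under $(\tau_z)_{z\in\Z^d}$.
\item[(A2)] $m:=\E[n_0]>0$ and $\E[n_0^2]<\infty$.
\item[(A3)] If $d\ge2$, then $\E[e^{tR(0)}]<\infty$ for all $t$. If $d=1$, then $\E[\sum^0_xe^{x^+-x}]<\infty$, where $x^+$ is the next site to the right of $x$.
\end{itemize}
A Poisson process with i.i.d.\ bounded marks satisfies (A1)--(A3) at every intensity if $d\ge2$, and at intensity larger than $1$ if $d=1$.

Fix $\beta>0$ and a continuous symmetric function $u$. Set
\[
a_x=e^{-\beta E_x},\qquad c_{xy}=e^{-|x-y|+u(E_x,E_y)},\qquad r_{xy}=c_{xy}/a_x .
\]
In a field $\la$ the rates are
\[
r^\la_{xy}=r_{xy}\,e^{\beta\la\cdot(y-x)/2}\,k^\la_{xy},\qquad k^\la_{xy}=k^\la_{yx},\qquad|\log k^\la_{xy}|\le C|\la||x-y| .
\]
The rates \eqref{phys} have this form, with $u(E,E')=-\beta\max(E,E')$. For a function $f$ of $\eta\in\{0,1\}^\omega$ we put
\[
\sD_xf=f|_{\eta_x=1}-f|_{\eta_x=0},\qquad \nabla_{xy}f=f|_{\eta_x=0,\eta_y=1}-f|_{\eta_x=1,\eta_y=0}.
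\]
The current and the activity of a pair of sites are
\[
J_{xy}=r_{xy}\eta_x(1-\eta_y)-r_{yx}\eta_y(1-\eta_x),\qquad I_{xy}=r_{xy}\eta_x(1-\eta_y)+r_{yx}\eta_y(1-\eta_x).
\]
We define $J^\la_{xy}$ in the same way from $r^\la$.

The sample of side $N$ is $\cV_N=\omega\cap[0,N)^d$, viewed as a subset of the torus $\R^d/N\Z^d$. Its periodic extension is $\omega_N$. On the torus, $y-x$ denotes the shortest displacement, and jumps with $|y-x|\ge N/2$ are suppressed. The generator is
\[
L^\la_Nf=\sum_{x,y\in\cV_N}r^\la_{xy}\eta_x(1-\eta_y)\nabla_{xy}f=\frac12\sum_{x,y\in\cV_N}J^\la_{xy}\nabla_{xy}f .
\]
For large $N$ and a given number $K_N$ of electrons, the dynamics is irreducible (by Lemma \ref{geom}). We call its invariant law $\nu_N^\la$ the \emph{steady state}. The steady current is
\[
j_N(\la)=N^{-d}\,\nu^\la_N\Big(\sum_{x,y\in\cV_N}(y-x)\,r^\la_{xy}\eta_x(1-\eta_y)\Big).
\]

For $s\in[0,1]$, the Fermi--Dirac distribution $\mu_s$ is the product measure with $\mu_s(\eta_x)=p_x(s):=a_xs/(1-s+a_xs)$. Its density is $\req(s)=\E\sum^0_xp_x(s)$, and $\req$ is a smooth diffeomorphism from $[0,1]$ onto $[0,m]$. With $q=s(1-s)$, the compressibility is
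\[
\chi=\E{\textstyle\sum^0_x}\,p_x(1-p_x)=q\,\req'(s).
\]

\smallskip
To define $D$ we need local objects. Choose finitely many cubes and prescribe the values of $n_z$ in them. An \emph{elementary function} $F(\omega,\eta)$ vanishes unless these values are taken. When they are taken, it is a uniformly continuous function of the positions, marks and occupation variables of the sites in these cubes, listed lexicographically. A \emph{local function} is a finite sum of elementary functions. A \emph{local flow} $b=(b_{xy})$ is defined in the same way, with values in the antisymmetric arrays indexed by the sites of the chosen cubes; we require that $b_{xy}$ does not depend on $\eta_x,\eta_y$. Its divergence is the local function $J(b)=\frac12\sum_{x,y}J_{xy}b_{xy}$. On the torus, local objects are evaluated on periodic extensions.

A \emph{form} is a measurable, shift-covariant, antisymmetric family $\xi_{xy}(\omega,\eta)$, $x,y\in\omega$, such that $\xi_{xy}$ does not depend on $\eta_x,\eta_y$. Let $\cH_s$ be the Hilbert space of forms with scalar product
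\[
\langle\xi,\xi'\rangle_s=\frac12\,\E{\sum_x}^0\sum_y\kappa_{xy}\,\mu_s(\xi_{xy}\xi'_{xy}),\qquad
\kappa_{xy}=\frac{c_{xy}}{(1-s+a_xs)(1-s+a_ys)} .
\]
Note that $\kappa_{xy}\asymp e^{-|x-y|}$ uniformly in $s$. Three kinds of forms will be used:
\begin{itemize}
\item the linear forms $(\ell_v)_{xy}=v\cdot(y-x)$, for $v\in\R^d$;
\item the sums $\bar b$ of all the translates of a local flow $b$;
\item the gradients $\nabla\bar F=\sum_z\nabla(F\circ\tau_z)$ of local functions $F$. Their closure in $\cH_s$ is denoted by $\cP_s$.
\end{itemize}
Let $\Theta_v$ be the projection of $\ell_v$ onto $\cP_s^\perp$. Define the symmetric matrix $A(s)$ by
\[
v\cdot A(s)v=\|\Theta_v\|_s^2=\inf_F\|\ell_v+\nabla\bar F\|_s^2 .
\]
For $\rho=\req(s)$ we set
\[
D(\rho)=A(s)/\req'(s),\qquad \sigma(\rho)=\beta\chi(\rho)D(\rho)=\beta qA(s).
\]

A form $\zeta\in\cH_s$ is \emph{closed} if, for a.e.\ $\omega$ and every finite $\Lambda\subset\omega$, there is a function $g_\Lambda$ on $\{0,1\}^\Lambda$ with $\mu_s(\zeta_{xy}|\eta_\Lambda)=\nabla_{xy}g_\Lambda$, $\mu_s$-a.s., for all $x,y\in\Lambda$. For $s\in\{0,1\}$ the measure $\mu_s$ is a point mass, and the condition means that $\zeta_{xy}+\zeta_{yw}=\zeta_{xw}$.

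Assumptions (A1)--(A3) are in force in all the statements. The first theorem is technical, but the others depend on it.

\begin{TheoremA}\label{closed}
Let $s\in[0,1]$. Every closed form $\zeta\in\cH_s$ belongs to $\ell_v+\cP_s$ for exactly one $v\in\R^d$.
\end{TheoremA}

\begin{TheoremA}\label{cont}
The matrix $D(\rho)$ is continuous and uniformly positive definite on the closed interval $[0,m]$.
\end{TheoremA}

At $s=0$, forms do not depend on $\eta$. The definition of $D(0)$ is then the classical variational formula for the diffusion matrix of a single electron with rates $r_{xy}$. So Theorem \ref{cont} justifies the one-particle approximation at low density.

Let $\pi^N_t=N^{-d}\sum_{x\in\cV_N}\eta_x(t)\delta_{x/N}$, where $\eta(t)$ has generator $N^2L^{\la_N}_N$. This is a measure on $\T^d=\R^d/\Z^d$. A \emph{weak solution} of
\begin{equation}\label{pde}
\partial_t\rho=\operatorname{div}\big(D(\rho)\nabla\rho-\sigma(\rho)V\big)
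\end{equation}
is a $[0,m]$-valued function in $L^2(0,T;H^1(\T^d))$ that is weakly continuous in time and satisfies \eqref{pde} in the sense of distributions.

\begin{TheoremA}\label{hydro}
The following holds for $\P$-a.e.\ $\omega$. Suppose that $N\la_N\to V\in\R^d$ and that $\pi_0^N\to\rho_0(\theta)d\theta$ in probability. Then $\pi^N_t\to\rho(t,\theta)d\theta$ in probability, uniformly on $[0,T]$, where $\rho$ is the unique weak solution of \eqref{pde} with initial datum $\rho_0$.
\end{TheoremA}

Our main result concerns the steady state.

\begin{TheoremA}\label{einstein}
The following holds for $\P$-a.e.\ $\omega$. Let $K_N/N^d\to\rho=\req(s)\in(0,m)$.
\begin{itemize}
\item[(i)] (Einstein relation.) For every $V_*<\infty$,
\[
\lim_{N\to\infty}\ \sup_{0<|\la|\le V_*/N}\frac{|j_N(\la)-\beta\chi(\rho)D(\rho)\la|}{|\la|}=0 .
\]
\item[(ii)] (Linear response.) If $\sup_NN|\la_N|<\infty$ and $\la_N/|\la_N|\to v$, then for every local flow $b$
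\[
\lim_{N\to\infty}\frac1{|\la_N|N^d}\sum_{z\in\Z^d/N\Z^d}\nu_N^{\la_N}\big(J(b)\circ\tau_z\big)=\beta q\,\langle\Theta_v-\ell_v,\bar b\rangle_s .
\]
\end{itemize}
\end{TheoremA}

In particular, whenever $j_N$ is differentiable at $\la=0$, its derivative converges to $\beta\chi D$. The last theorem shows that $V_*$ cannot be allowed to grow with $N$ at any fixed rate.

\begin{TheoremA}\label{sharp}
Let $K_N/N^d\to m/2$.
\begin{itemize}
\item[(i)] Let $V_N\to\infty$, $V_N/N\to0$ and $\la_N=V_Ne_1/N$. There is a law $\P$ satisfying (A1)--(A3) such that a.s.
\[
\liminf_{N\to\infty}|e_1\cdot j_N(\la_N)|/|\la_N|\le\tfrac12\sigma_{11}(m/2).
\]
\item[(ii)] For $d=1$ there is such a law, given by the union of a periodic set and an i.i.d.\ subset of $\Z$, for which a.s.
\[
\limsup_{\la\to0}\limsup_{N\to\infty}|j_N(\la)/\la|\le\tfrac12\sigma(m/2).
\]
\end{itemize}
\end{TheoremA}

\begin{Warning}
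In the proofs we take $\beta=1$, which amounts to rescaling the marks and the field. Constants $C$ may change from line to line. On the torus they may depend on $\omega$, but never on $N$.
\end{Warning}

\section{Proof of Theorem \ref{closed}}\label{s3}

Fix $s$. Write $\mu=\mu_s$, and write $\|\cdot\|_2$ for the norm of $L^2(\mu)$ at fixed $\omega$. If $H$ does not depend on $\eta_x,\eta_y$, then
\begin{equation}\label{ibp}
\mu(J_{xy}Hf)=-q\kappa_{xy}\,\mu(H\nabla_{xy}f),\qquad\mu(I_{xy}H)=2q\kappa_{xy}\,\mu(H).
\end{equation}
Moreover,
\begin{equation}\label{DD}
\nabla_{xy}f=\sD_yf|_{\eta_x=j}-\sD_xf|_{\eta_y=j},\qquad j=0,1 .
\end{equation}
We use one external estimate, Caputo's spectral gap for exchanges on the complete graph \cite{C1}, \cite[Section 3.3]{C2}. If $0<s<1$, then for all finite $\Lambda$ and all $f$ on $\{0,1\}^\Lambda$,
\begin{equation}\label{caputo}
\Big\|f-\mu\Big(f\,\Big|\sum_{x\in\Lambda}\eta_x\Big)\Big\|_2^2\le\frac{C(s,E_*)}{|\Lambda|}\sum_{x,y\in\Lambda}\|\nabla_{xy}f\|_2^2 .
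\end{equation}

\subsection{Preliminary lemmas}
Call a local flow $b$ a \emph{cycle} if $J(b)\equiv0$. This notion does not involve $s$.

\begin{Lemma}\label{cycles}
The forms $\bar b$ are dense in $\cH_s$. A form is closed if and only if it is orthogonal to $\bar b$ for every cycle $b$. In particular, the closed forms make up a closed subspace, which contains $\cP_s$ and all $\ell_v$.
\end{Lemma}
\begin{proof}
By stationarity, $\langle\xi,\bar b\rangle_s=\frac12\E\sum_{x,y}\kappa_{xy}\mu(\xi_{xy}b_{xy})$. Local functions generate the $\sigma$-field, which gives the density.

Let $\Lambda$ consist of the sites in finitely many cubes. Make $\{0,1\}^\Lambda$ a graph whose edges are the exchanges. An edge is a pair $x,y$ together with a configuration $\eta'$ on $\Lambda\setminus\{x,y\}$. Give it the weight $c_{xy}\prod_{w:\eta'_w=1}a_w$. This weight equals $\kappa_{xy}\mu(\eta')$, up to a factor depending only on the number of particles. Also, $J(b)\equiv0$ exactly when $b$ times the weight is divergence free on the graph.

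On a finite graph, the gradients are the orthogonal complement of the divergence-free flows. So closed forms are orthogonal to cycles. For the converse, take a fixed divergence-free flow, divide it by the weight, and multiply it by an arbitrary local function of $\omega$. Testing against these cycles shows that $\mu(\xi_{xy}|\eta_\Lambda)$ is a gradient for a.e.\ $\omega$. Finally, $\ell_v$ and $\nabla\bar F$ are clearly closed.
\end{proof}

The next lemma is a version of the moving particle lemma of \cite[Section 5]{Q}. It holds equally for $\zeta=\nabla f$ on the torus.

\begin{Lemma}\label{chain}
Let $\zeta$ be closed and $\Delta(x,y)=\|\zeta_{xy}\|_2$. For all sites $y_0,\dots,y_n$,
\[
\Delta(y_0,y_n)\le e^{4E_*}\sum_{i=1}^n\Delta(y_{i-1},y_i).
\]
\end{Lemma}
\begin{proof}
The case $s\in\{0,1\}$ is the triangle inequality. Let $0<s<1$. After erasing loops we may assume that the sites are distinct. For $j=0,1$ we have
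\[
\zeta_{xw}|_{\eta_y=j}=\zeta_{xy}|_{\eta_w=j}+\zeta_{yw}|_{\eta_x=j}.
\]
Indeed this holds for gradients, and it extends to closed forms by martingale convergence. The laws of $\eta_y$ and $\eta_w$ have ratio at most $e^{|E_y-E_w|}$. Hence
\[
\Delta(x,w)\le e^{|E_y-E_w|/2}\Delta(x,y)+e^{|E_x-E_y|/2}\Delta(y,w).
\]
Apply this recursively, always splitting a subpath at an interior site of maximal energy. Along each branch of the recursion, the energies of the splitting sites are non-increasing. So the energy of each of the two endpoints has total variation at most $4E_*$. The accumulated factor is at most $e^{4E_*}$.
\end{proof}

For $z\in\Z^d$, find the nearest $z'$ with $n_{z'}\geq1$, breaking ties lexicographically, and let $x_0(z)$ be the first site of $C_{z'}$. The level sets of $x_0$ are called \emph{cells}. Let $\Delta\ge0$ be a symmetric function of pairs of sites, vanishing on the diagonal. For a lattice edge $e=\{z,z'\}$ we write $\Delta(e)=\Delta(x_0(z),x_0(z'))$. On the torus we use the same definitions for $\omega_N$, and we put
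\[
\cE_N(\Delta)=\sum_{x,y\in\cV_N,\ |x-y|<N/2}e^{-|x-y|}\Delta(x,y)^2 .
\]
The following lemma is proved in Appendix \ref{appA}. It is the only place where (A3) is needed.

\begin{Lemma}\label{geom}
Almost surely, cells are finite and meet each coordinate line in an interval. Moreover:
\begin{itemize}
\item[(i)] There are integrable variables $W(e)$ such that, for every covariant $\Delta$ and every event $U$,
\[
\E[\one_U\Delta(e)]^2\le\E[\one_UW(e)]\ \E{\textstyle\sum^0_x\sum_y}\,e^{-|x-y|}\Delta(x,y)^2 .
\]
\item[(ii)] Almost surely, $R=O(\log N)$ everywhere in $\omega_N$, so its cells have diameter $O(\log N)$. There is a bounded function $\varpi$ with $\varpi(0+)=0$ such that, for large $N$, every $\Delta$ and every set $U$ of at most $\delta N^d$ edges of the torus,
\[
\sum_{e\in U}\Delta(e)\le\varpi(\delta)N^{d/2}\cE_N(\Delta)^{1/2}.
\]
\end{itemize}
\end{Lemma}

The probes yield the next lemma, which is proved in Section \ref{s4}.

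\begin{Lemma}\label{slope}
There is a linear map $S_s$ from the closed forms to $\R^d$, called the \emph{slope}, such that
\[
|S_s(\zeta)|\le C\|\zeta\|_s,\qquad S_s(\ell_v)=v,\qquad S_s=0\ \text{ on }\cP_s .
\]
Here $C$ depends only on $d$, $E_*$, $u$ and $\max_e\E W(e)$. For each coordinate $i$ there are local flows $b^\delta$, independent of $s$, such that
\[
|S_s(\zeta)_i+\langle\zeta,\bar b^\delta\rangle_s|\le o(1)\|\zeta\|_s\qquad\text{as }\delta\to0,
\]
uniformly in $s$ and in the closed form $\zeta$.
\end{Lemma}

\subsection{Approximation by gradients}
Uniqueness in Theorem \ref{closed} follows from Lemma \ref{slope}. For existence, let $\zeta$ be closed. The subspace $\{\ell_v\}+\cP_s$ is closed, so it suffices to show that $\zeta$ is at distance zero from it. We use two large parameters, letting $L\to\infty$ first and then $M\to\infty$. Constants may depend on $\zeta$ and $s$, but not on $L$ or $M$.

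Let $\Delta(x,y)=\|\zeta_{xy}\|_2$, and let $\tilde\Delta(x,y)$ be the infimum of $\sum_i\Delta(y_{i-1},y_i)$ over paths from $x$ to $y$. This is a pseudo-metric, and $\tilde\Delta\le\Delta\le C\tilde\Delta$ by Lemma \ref{chain}. By Lemma \ref{geom}(i),
\begin{equation}\label{lin}
\E\,\tilde\Delta(x_0(0),x_0(z))\le C|z| .
\end{equation}

\noindent\textbf{Step 1: a potential.} Put $o=x_0(0)$, $B_L=[-L,L]^d$ and
\[
\Lambda=\{x\in\omega\cap B_{4L}:\tilde\Delta(o,x)\le3ML\},\qquad\Lambda'=\Lambda\cap B_{2L}.
\]
With probability tending to one, $B_{4L}$ contains at most $CL^d$ sites and $B_{4L}\setminus B_{2L}$ contains at least $cL^d$ occupied cubes. By \eqref{lin}, the mean number of $z\in B_{4L}$ with $\tilde\Delta(o,x_0(z))>3ML$ is at most $CL^d/M$. So, for a suitable constant $C_0$ and large $L$, the event $\cG=\{0<|\Lambda|\le C_0|\Lambda\setminus\Lambda'|\}$ has probability at least $1-C/M$.

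We claim that on $\cG$ there is a function $g$ of $\eta_{\Lambda'}$ with
\begin{equation}\label{pot}
\nabla_{xy}g=\mu(\zeta_{xy}|\eta_{\Lambda'}),\qquad\|\sD_xg\|_2\le CML\qquad(x,y\in\Lambda').
\end{equation}
For $s\in\{0,1\}$, take $g=\sum_{x\in\Lambda'}\zeta_{ox}\eta_x$. For $0<s<1$, normalize $g_\Lambda$ to have mean zero given the particle number, and put $g=\mu(g_\Lambda|\eta_{\Lambda'})$. By \eqref{caputo}, $\|g_\Lambda\|_2^2\le C|\Lambda|(ML)^2$.

The functions $(\eta_y-p_y)\mu(\sD_yg_\Lambda|\eta_{\Lambda'})$, $y\in\Lambda\setminus\Lambda'$, are projections of $g_\Lambda$ onto mutually orthogonal subspaces. By Bessel's inequality, some such $y$ satisfies $\|\mu(\sD_yg_\Lambda|\eta_{\Lambda'})\|_2\le CML$. Now write \eqref{DD} for $g_\Lambda$, average over $j$ with the law of $\eta_y$, and integrate out $\eta_{\Lambda\setminus\Lambda'}$. This gives
\[
\|\sD_xg\|_2\le\Delta(x,y)+C\|\mu(\sD_yg_\Lambda|\eta_{\Lambda'})\|_2\le CML ,
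\]
which proves \eqref{pot}. Off $\cG$ we set $g=0$. We write $\mathsf m_x=\mu(\sD_xg)$.

\smallskip
\noindent\textbf{Step 2: the cut-off.} Fix a smooth $\varphi:\R^d\to[0,1]$ supported in $B_1$, with integral $1$. Define
\[
\varphi_x=\varphi(x/L),\qquad\psi_x=\one_\cG\min\big\{1,\big(2-\tilde\Delta(o,x)/(ML)\big)_+\big\},\qquad\alpha_x=\varphi_x\psi_x .
\]
Let $\Pi_t$ be the conditional expectation given $\{\eta_x:\alpha_x>t\}$, and put $F=\int_0^1\Pi_tg\,dt$.

The function $F$ depends only on occupation variables in $B_L$, and $\|\sD_xF\|_2\le CML$. For any function of these variables, \eqref{DD} gives
\[
\|\nabla\bar F\|_s^2\le C_L\,\E\sum_{x\in\omega\cap B_L}\sum_yc_{xy}\|\sD_xF\|_2^2 .
\]
Truncate the number of sites in the cubes meeting $B_L$. Then $F-\mu(F)$ is a polynomial in $\eta$ with bounded coefficients, which we approximate boundedly by local functions of $\omega$. By (A2) and dominated convergence, $\nabla\bar F\in\cP_s$.

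If $\alpha_x\le t<\alpha_y$, then $\nabla_{xy}\Pi_tg=\Pi_t\sD_yg$. Therefore
\begin{equation}\label{three}
\nabla_{xy}F=\int_0^{\alpha_x\wedge\alpha_y}\Pi_t\zeta_{xy}\,dt+\frac{\psi_x+\psi_y}2(\varphi_y-\varphi_x)U_{xy}+\frac{\varphi_x+\varphi_y}2(\psi_y-\psi_x)U_{xy}.
\end{equation}
Here $U_{xy}=U_{yx}$ is the average of $\Pi_t\sD_yg$ over $t\in(\alpha_x,\alpha_y)$ when $\alpha_x<\alpha_y$. When $\alpha_x=\alpha_y$ we set $U_{xy}=(\mathsf m_x+\mathsf m_y)/2$. In all cases $\|U_{xy}\|_2\le CML$.

A superscript $z$ will indicate the same construction centred at $z\in\Z^d$. Sum \eqref{three} over $z$ and divide by $L^d$. This gives $L^{-d}\nabla\bar F=\xi^1+\xi^2+\xi^3$, where
\[
\|\xi^1_{xy}\|_2+\|\xi^3_{xy}\|_2\le C\Delta(x,y),\qquad\|\xi^2_{xy}\|_2\le CM|x-y| .
\]
So the three forms are bounded in $\cH_s$, uniformly in $L$.

\smallskip
\noindent\textbf{Step 3: the limit $L\to\infty$.} Call a bounded covariant family $Z_L(x)$, $x\in\omega$, \emph{slow} if a.s.\ $Z_L(x)-Z_L(y)\to0$ for all sites $x,y$. Any weak $L^2(\P)$ limit of $Z_L(o)$ is then shift invariant, hence constant. Fix $\omega$, two sites $x,y$, and a function $H$ of finitely many occupation variables.

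\emph{First term.} For each fixed site $w$ we have $|\alpha_w^z-\alpha_x^z|=O(1/L)$, uniformly in $z$. So $\Pi_t^zH=H$ for all $t<\alpha^z_x-O(1/L)$, and
\[
\mu(H\xi^1_{xy})=Z_L(x)\mu(H\zeta_{xy})+O(1/L),\qquad Z_L(x)=L^{-d}\sum_z\alpha^z_x .
\]
This family is slow. By \eqref{lin}, $\liminf_L\E Z_L(o)\ge1-C/M$. Dominated convergence and Lemma \ref{cycles} show that, along a subsequence, $\xi^1$ converges weakly to $\alpha\zeta$ for a constant $\alpha\ge1-C/M$.

\emph{Second term.} Take any sequence $z=z_L$ for which $\psi^z_x+\psi^z_y>0$ and $\varphi_x^z+\varphi_y^z>0$. Every fixed site belongs to $(\Lambda')^z$ for large $L$. So $\nabla_{ww'}g^z$ stays bounded in $L^2(\mu)$ for each fixed pair $w,w'$.

Let $0<s<1$, and let $Y_x$ be a weak limit point of $\sD_xg^z/L$. Then $Y_x$ does not depend on $\eta_x$, and it is invariant under the exchange of $\eta_w$ and $\eta_{w'}$ for $w,w'\ne x$. Hence $\|\sD_wY_x\|_2\le C\|\sD_{w'}Y_x\|_2$. The right side tends to zero as $|w'|\to\infty$, because $Y_x$ is an $L^2$ limit of functions of finitely many variables. So $Y_x$ is constant. By \eqref{DD}, $Y_x=Y_y$. These two conclusions are immediate for $s\in\{0,1\}$.

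The function $\Pi^z_tH$ ranges over a finite set. It follows that, uniformly over the $z$ considered,
\[
\mu(HU^z_{xy})=\mu(H)\,\mathsf m^z_x+o(L),\qquad\mathsf m^z_y=\mathsf m_x^z+o(L).
\]
Therefore
\[
\mu(H\xi^2_{xy})=\mu(H)\,(y-x)\cdot v_L(x)+o(1),\qquad v_L(x)=L^{-d-1}\sum_z\psi^z_x\,\mathsf m^z_x\,\nabla\varphi\Big(\frac{x-z}L\Big),
\]
and the family $v_L$ is slow. Along a subsequence, $\xi^2$ converges weakly to some $\ell_v$.

\emph{Third term.} For large $L$, only those $z\in B_{2L}$ with $\tilde\Delta(x_0(z),o)>ML/2$ contribute to $\xi^3_{xy}$. Let $Z'_LL^d$ be their number. Then $Z'_L\le C$, $\E Z'_L\le C/M$, and $\|\xi^3_{xy}\|_2\le C\Delta(x,y)Z'_L$ for large $L$. Since $\sum_x^0\sum_y\kappa_{xy}\Delta(x,y)^2$ is integrable, $\limsup_L\|\xi^3\|_s$ tends to zero as $M\to\infty$.

The space $\cP_s$ is weakly closed. We have thus found elements $\alpha\zeta+\ell_v+\xi$ of $\cP_s$ with $\alpha\ge1/2$ and $\|\xi\|_s$ arbitrarily small. This proves Theorem \ref{closed}.\qed

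\section{Proof of Lemma \ref{slope}}\label{s4}

\subsection{The probes}
Set $w_{xy}=J_{xy}/c_{xy}$ and $\vartheta_y=1/(1+a_y)$. Let $\gamma_y=\vartheta_y$ if $\eta_y=0$, and $\gamma_y=1-\vartheta_y$ if $\eta_y=1$. Then $\gamma_y\le\gamma_*:=(1+e^{-E_*})^{-1}<1$. For $h\in[0,1]$ define
\[
T_y(h)=\vartheta_y\eta_y+\gamma_yh,\qquad\Psi_x(h)=\eta_x(1-h)-a_x(1-\eta_x)h .
\]
To interpret $T_y$, imagine an extra site of zero energy, occupied with probability $h$. After it equilibrates with $y$, it is occupied with probability $T_y(h)$. Checking the two values of $\eta_y$ gives
\begin{equation}\label{alg}
\begin{gathered}
\mu_s(T_y(s))=s,\qquad T_y(h)-h=\vartheta_y\Psi_y(h),\\
\Psi_x(T_y(h))=\gamma_y\Psi_x(h)+a_x(1-\vartheta_y)w_{xy}.
\end{gathered}
\end{equation}

Fix a coordinate $i$. Let $x_0(z),x_1(z),\dots$ be the distinct terms of the sequence $(x_0(z-ke_i))_{k\ge0}$, in order of appearance. By Lemma \ref{geom}, there are infinitely many of them, and each occupies a block of consecutive $k$. The \emph{probe} at $z$ is
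\[
h_z=\lim_{n\to\infty}T_{x_0(z)}\circ\cdots\circ T_{x_n(z)}(h)\in[0,1].
\]
The maps $T_y$ are affine contractions. So the limit exists, does not depend on $h$, and satisfies $|\sD_{x_n}h_z|\le\gamma_*^n$.

Let $\iota_z$ be the indicator of $x_0(z)\ne x_0(z-e_i)$. If $\iota_z=1$, then $h_z=T_{x_0(z)}(h_{z-e_i})$; otherwise $h_z=h_{z-e_i}$. Iterating \eqref{alg} gives the two basic properties
\begin{equation}\label{probe}
\mu_s(h_z)=s,\qquad h_z-h_{z-e_i}=\iota_z\sum_{n\ge1}B_nw_{x_0x_n}.
\end{equation}
Here $x_n=x_n(z)$, and
\[
B_n=(1-\vartheta_{x_0})(1-\vartheta_{x_n})\gamma_{x_1}\cdots\gamma_{x_{n-1}}\le\gamma_*^n .
\]
Note that $B_n$ does not depend on $\eta_{x_0}$ or $\eta_{x_n}$. The second identity in \eqref{probe} holds for every configuration.

\subsection{The slope}
For a closed form $\zeta$ define, with $x_n=x_n(0)$,
\[
S_s(\zeta)_i=-\E\Big[\iota_0\sum_{n\ge1}\frac{\kappa_{x_0x_n}}{c_{x_0x_n}}\,\mu_s(B_n\zeta_{x_0x_n})\Big].
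\]
By Lemma \ref{chain}, $\Delta(x_0,x_n)\le C\sum_{j<n}\Delta(x_j,x_{j+1})$. Consider the map that sends a point with $\iota_z=1$ to the $j$-th preceding such point on its line. It is a covariant bijection, so it preserves expectations. Lemma \ref{geom}(i) now gives, for every event $U$,
\begin{equation}\label{count}
\E[\one_U\iota_0\Delta(x_0,x_n)]\le Cn\,\|\zeta\|_s\sup_{e,\ \P(U')\le\P(U)}\E[\one_{U'}W(e)]^{1/2}.
\end{equation}
Taking for $U$ the whole space proves the bound on $S_s$.

Given $\delta>0$, choose $n_\delta$ with $\sum_{n>n_\delta}n\gamma_*^n\le\delta$. Choose an event $\cG_\delta$ of probability at least $1-\delta$, which is a finite union of events prescribing finitely many $n_z$, and on which these values determine $\iota_0$ and the cubes of $x_0,\dots,x_{n_\delta}$. Let $b^\delta$ be the local flow with
\[
b^\delta_{x_0x_n}=-b^\delta_{x_nx_0}=\one_{\cG_\delta}\,\iota_0\,B_n/c_{x_0x_n},\qquad1\le n\le n_\delta ,
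\]
and all other entries zero. The approximation statement follows from \eqref{count}.

It remains to compute the slopes of $\nabla\bar F$ and $\ell_v$. By \eqref{count} applied to linear forms, $\iota_0\sum_n\gamma_*^n|x_n-x_0|$ is integrable. So both slopes are continuous in $s$, and we may assume $0<s<1$. For $f$ depending on finitely many variables, \eqref{ibp} and \eqref{probe} give
\begin{equation}\label{cov}
-q\,\iota_0\sum_n\frac{\kappa_{x_0x_n}}{c_{x_0x_n}}\mu(B_n\nabla_{x_0x_n}f)=\mu\big((h_0-h_{-e_i})f\big).
\end{equation}

Take $f=F\circ\tau_z$ and sum over $z$. The sum converges absolutely, with a deterministic bound. By stationarity,
\[
qS_s(\nabla\bar F)_i=\E\sum_z\mu((h_z-h_{z-e_i})F).
\]
This sum telescopes along each line, and $\mu(h_zF)\to s\mu(F)$ at both ends of the line. So $S_s(\nabla\bar F)=0$, and $S_s$ vanishes on $\cP_s$ by continuity.

Next take $f=(v\cdot y)\eta_y$ in \eqref{cov} and sum over $y\in\omega$. Differentiating $\mu_s(h_z)=s$ in $s$ gives $\sum_y\operatorname{Cov}_\mu(h_z,\eta_y)=q$. The variables
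\[
Y_z=q^{-1}\sum_y\operatorname{Cov}_\mu(h_z,\eta_y)\,v\cdot(y-z)
\]
are stationary and a.s.\ finite, and we obtain $S_s(\ell_v)_i=v_i+\E[Y_0-Y_{-e_i}]$. The difference $Y_0-Y_{-e_i}$ is an integrable coboundary, so it has mean zero by the ergodic theorem.\qed

\section{Proof of Theorem \ref{cont}}\label{s5}

By Theorem \ref{closed} and Lemma \ref{slope},
\[
v\cdot A(s)v=\min\{\|\zeta\|_s^2:\ \zeta\text{ closed},\ S_s(\zeta)=v\}\ge c|v|^2 .
\]
The upper bound $v\cdot A(s)v\le\|\ell_v\|_s^2\le C|v|^2$ follows from (A2). The function $s\mapsto v\cdot A(s)v$ is an infimum of continuous functions, hence upper semicontinuous.

For lower semicontinuity, let $s_n\to s$ and let $\zeta_n$ be the minimizer at $s_n$. Pass to a subsequence along which $\|\zeta_n\|_{s_n}$ converges to its lower limit $a$, and $\langle\zeta_n,\bar b\rangle_{s_n}$ converges for every local flow $b$. This is possible by separability. Since $\|\bar b\|_{s_n}\to\|\bar b\|_s$, the limit equals $\langle\zeta,\bar b\rangle_s$ for some $\zeta\in\cH_s$ with $\|\zeta\|_s\le a$.

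Testing against cycles shows that $\zeta$ is closed. Testing against $b^\delta$ and letting $\delta\to0$ shows that $S_s(\zeta)=v$. Hence $v\cdot A(s)v\le a^2$. Finally, $\req'$ is continuous and positive on $[0,1]$.\qed

\section{Proof of Theorem \ref{hydro} (first part)}\label{s6}

From now on, $\omega$ is fixed in the set of full measure on which Lemma \ref{geom} and the estimates of Appendix \ref{appA} hold. On the torus we write $\mu=\mu_{1/2}$. For a law $\nu=f\mu$ we set $\Delta(x,y)=\|\nabla_{xy}\sqrt f\|_2\le C$.

Factor $\nabla_{xy}f$ as a difference of squares in \eqref{ibp} and apply the Cauchy--Schwarz inequality. For $H$ not depending on $\eta_x,\eta_y$, this gives
\begin{equation}\label{cs}
|\nu(J_{xy}H)|\le Cc_{xy}^{1/2}\Delta(x,y)\,\nu(I_{xy}H^2)^{1/2},\qquad|\nu(w_{xy}H)|\le C\|H\|_\infty\Delta(x,y).
\end{equation}

\subsection{A priori bounds}
Let $P_N$ be the law on $[0,T]$ of the process with generator $N^2L_N^\la$, where $|\la|=O(1/N)$ and the initial law is arbitrary. Let $P^{\rm eq}$ be the law of the process with $\la=0$ started from $\mu$.

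The initial density with respect to $\mu$ is at most $e^{CN^d}$. The Girsanov factor has second moment at most $\exp\{TN^2\sum_{x,y}(r^\la_{xy}-r_{xy})^2/r_{xy}\}$. By \eqref{sums},
\begin{equation}\label{renyi}
E^{\rm eq}\big[(dP_N/dP^{\rm eq})^2\big]\le\exp\{CN^d(1+TN^2|\la|^2)\},
\end{equation}
with $C$ independent of $T$.

\begin{Lemma}\label{apriori}
(i) The laws of $\pi^N$ are tight. Their limit points are carried by continuous paths with densities in $[0,m]$.

(ii) Let $Q_N$ be $P_N$ conditioned on an event of probability at least $N^{-1/2}$. Let $\nu_t=f_t\mu$ be its marginals and $\Delta_t$ the associated functions. Then
\[
N^2\int_0^T\cE_N(\Delta_t)\,dt\le CN^d(1+TN^2|\la|^2).
\]
\end{Lemma}
\begin{proof}
(i) Let $\varphi$ be smooth and $X_t=\pi_t^N(\varphi)$. By reversibility, under $P^{\rm eq}$ each increment of $X$ is half the difference between an increment of its Dynkin martingale and an increment of the Dynkin martingale of the time-reversed process \cite{LZ}.

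Fix $a>0$. By \eqref{sums}, for large $N$ the exponential martingale with parameter $\pm aN^d$ has compensator at most $Ca^2N^d$ per unit time. Doob's inequality on intervals of length $h$, with $a=h^{-1/2}$, gives
\[
P^{\rm eq}\Big(\sup_{|t-t'|\le h}|X_t-X_{t'}|>\delta\Big)\le C_h\exp\{-N^d(c\delta h^{-1/2}-C)\}.
\]
By \eqref{renyi} and the Cauchy--Schwarz inequality, the same event has vanishing $P_N$-probability when $h$ is small. The bound on the density holds because $N^{-d}\sum_x\delta_{x/N}\to m\,d\theta$.

(ii) Put $\psi_t=\sqrt{f_t+\delta}$ and $V_t=-N^2L^0_N\psi_t/\psi_t$. The self-adjoint operator $N^2L^0_N+V_t$ annihilates the positive function $\psi_t$, so it is non-positive. The Feynman--Kac bound \cite[Appendix 1, Lemma 7.2]{KL} gives $E^{\rm eq}\exp\int_0^TV_t(\eta(t))dt\le1$. By the entropy inequality and Jensen's inequality,
\[
\int_0^T\nu_t(V_t)\,dt\le\log E^{\rm eq}[(dQ_N/dP^{\rm eq})^2].
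\]
Since $\mu(L^0_N\psi_t/\psi_t)\ge0$, we have $\nu_t(V_t)\ge-N^2\mu(\psi_tL_N^0\psi_t)$. Let $\delta\to0$ and use \eqref{renyi}.
\end{proof}

Now let $N\la_N\to V$. Take a convergent subsequence in (i), and a path $\rho(t,\theta)d\theta$ in the support of the limit law. Condition $P_N$ on $\pi^N$ being uniformly within distance $\delta_N$ of this path. We let $\delta_N\to0$ so slowly that the event has probability at least $N^{-1/2}$. The marginals $\nu_t$ of the conditioned law $Q_N$ then satisfy the following hypothesis, with $\e_N=1/N$.
\begin{itemize}
\item[(H)] $0<\e_N\le C/N$, $\la_N/\e_N\to V$, and $\int_0^T\cE_N(\Delta_t)dt\le C\e_N^2N^d$. For each $t$, the empirical measure converges in $\nu_t$-probability to the deterministic measure $\rho(t,\theta)d\theta$.
\end{itemize}
We will show that $\rho$ is a weak solution of \eqref{pde}. General $\e_N$ will be needed in Section \ref{s8}. We write $s=s(t,\theta)=\req^{-1}(\rho(t,\theta))$ and $\iint=\int_0^Tdt\int_{\T^d}d\theta$.

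\subsection{Local equilibrium}
\begin{Lemma}\label{loceq}
Assume (H). For every local function $F$ and every continuous $\varphi$,
\[
N^{-d}\int_0^T\sum_z\varphi(t,z/N)\,\nu_t(F\circ\tau_z)\,dt\to\iint\varphi\;\E\mu_s(F).
\]
\end{Lemma}
\begin{proof}
Divide $[0,N)^d$ into $k^d$ lattice boxes with sides $N/k+O(1)$. Let $\Lambda$ be the set of sites in one box. We write $\Av$ for averages. First we show that
\begin{equation}\label{twob}
\lim_{k\to\infty}\limsup_{N\to\infty}\int_0^T\Av_\Lambda\Av_{x,y\in\Lambda}\Delta_t(x,y)\,dt=0 .
\end{equation}
Since $\Delta_t\le C$, the sites in cubes with $n_z>M$ contribute a term that vanishes as $M\to\infty$. For the other sites $x\in C_z$ and $y\in C_{z'}$, apply Lemma \ref{chain} along the path that goes from $x$ to $x_0(z)$, follows the image under $x_0$ of a coordinate path from $z$ to $z'$, and ends at $y$.

The first and last steps contribute $O(1/N)$, by (H) and the Cauchy--Schwarz inequality. Each lattice edge is used by $O((N/k)^{d+1})$ pairs $z,z'$. By Lemma \ref{geom}(ii) and (H), the remaining steps contribute at most $CM^2/k$. This proves \eqref{twob}.

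In a given box put $Y=\Av_y\eta_y$, $Y'=\Av_ya_y(1-\eta_y)$ and $\hat s=Y/(Y+Y')$. Then $Y+Y'\ge c$, and
\[
\eta_x-p_x(\hat s)=(Y'+a_xY)^{-1}\Av_{y\in\Lambda}a_xa_yw_{xy}.
\]
Let $H$ be a bounded function. Suppose that $\sD_yH=O(1/|\Lambda|)$ for $y=x$ and for all but boundedly many other $y$. Replace $H/(Y'+a_xY)$ by its value at $\eta_x=\eta_y=0$ and use \eqref{cs}. This gives
\begin{equation}\label{repl}
|\nu_t((\eta_x-p_x(\hat s))H)|\le C\big(\Av_{y\in\Lambda}\Delta_t(x,y)+|\Lambda|^{-1}\big).
\end{equation}

A local function is a bounded combination of products of boundedly many occupation variables. Use \eqref{repl} to replace these variables by $p_x(\hat s)$, one at a time. By \eqref{twob}, we may therefore replace $F$ by $\mu_{\hat s}(F)$ in the statement. The translates of $F$ that meet the boundary of a box are negligible. By the ergodic theorem of Appendix \ref{appA}, which is uniform in $s$, the average of $\mu_{\hat s}(F)\circ\tau_z$ over the box is $\E\mu_{s'}(F)|_{s'=\hat s}+o(1)$.

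It remains to identify $\hat s$. Take $H=Y-\Av_yp_y(\hat s)$ in \eqref{repl} and average over $x$. This shows that $\nu_t(H^2)$ vanishes on average, in the same sense as in \eqref{twob}. By the ergodic theorem, $mH=mY-\req(\hat s)+o(1)$. By (H), $mY$ converges in probability to the average of $\rho(t,\cdot)$ over the rescaled box. These averages converge to $\rho$ in $L^1$ as $k\to\infty$, and $\req^{-1}$ is continuous.
\end{proof}

\section{Proof of Theorem \ref{hydro} (second part)}\label{s7}

Let $B_{xy}(t,\eta)$ be an antisymmetric family on the torus, with $B_{xy}$ not depending on $\eta_x,\eta_y$. Put
\[
\cJ_N(B)=\frac1{\e_NN^d}\int_0^T\nu_t\Big(\frac12\sum_{x,y}J_{xy}B_{xy}\Big)dt,\qquad
[B]^2=\sup_tN^{-d}\sum_{x,y}e^{-|x-y|/2}\|B_{xy}\|_\infty^2 .
\]
Define $\cJ^\la_N$ in the same way from $J^{\la_N}$. By \eqref{cs} and (H),
\begin{equation}\label{b1}
|\cJ_N(B)|^2\le CN^{-d}\int_0^T\nu_t\Big(\sum_{x,y}I_{xy}B_{xy}^2\Big)dt\le C[B]^2 .
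\end{equation}
Expanding the rates for small $\la$ gives
\[
J^\la_{xy}=\big(1+O(|\la|e^{|x-y|/8})\big)J_{xy}+\tfrac12\la\cdot(y-x)I_{xy}+O(|\la|^2e^{-3|x-y|/4}),
\]
where the coefficient of $J_{xy}$ is symmetric and does not depend on $\eta$. By \eqref{b1} and \eqref{sums},
\begin{equation}\label{b2}
\cJ_N^\la(B)=\cJ_N(B)+N^{-d}\int_0^T\nu_t\Big(\frac14\sum_{x,y}V\cdot(y-x)I_{xy}B_{xy}\Big)dt+o(1)[B].
\end{equation}
In particular $|\cJ_N^\la(B)|\le C[B]$.

For a smooth function $\varphi$ and a form $\xi$, write
\[
(\varphi\xi)_{xy}=\tfrac12\big(\varphi(t,x/N)+\varphi(t,y/N)\big)\xi_{xy}.
\]
We also need the probes on the torus. They are defined in the periodic environment $\omega_N$. For $n\le\log^2N$, Lemma \ref{geom}(ii) shows that the sites $x_0(z),\dots,x_n(z)$ are distinct on the torus. We set
\begin{equation}\label{Xi}
\Xi_z=\iota_z\sum_{n\le\log^2N}B_nw_{x_0x_n},\qquad\text{so that}\qquad|h_z-h_{z-e_i}-\Xi_z|\le C\gamma_*^{\log^2N}.
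\end{equation}

\begin{Lemma}\label{blow}
Assume (H). There are a subsequence and a measurable field of closed forms $\zeta(t,\theta)\in\cH_{s(t,\theta)}$, with $\iint q\|\zeta\|_s^2<\infty$, such that the following holds for every smooth $\varphi$.
\begin{itemize}
\item[(i)] If $\xi$ is one of $\bar b$, $\nabla\bar F$, $\ell_v$, then
\[
\cJ_N(\varphi\xi)\to-\iint\varphi q\langle\zeta,\xi\rangle_s,\qquad\cJ^\la_N(\varphi\xi)\to\iint\varphi q\langle\ell_V-\zeta,\xi\rangle_s .
\]
\item[(ii)] $\displaystyle\frac1{\e_NN^d}\int_0^T\sum_z\varphi(t,z/N)\,\nu_t(\Xi_z)\,dt\to\iint\varphi\,q\,S_s(\zeta)_i$.
\end{itemize}
\end{Lemma}
\begin{proof}
By \eqref{b1} and separability, there is a subsequence along which $\cJ_N(B)$ converges for all finite sums $B=\sum_j\varphi_j\bar b_j$. By Lemma \ref{loceq} and \eqref{ibp}, the middle term of \eqref{b1} converges to a constant times $\iint q\|\sum_j\varphi_j\bar b_j\|_s^2$. The Riesz representation theorem gives $\zeta$, which we set to zero where $q=0$, and the first limit in (i) for $\xi=\bar b$. The second limit follows from \eqref{b2}, Lemma \ref{loceq} and \eqref{ibp}.

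For $\xi=\nabla\bar F$ or $\xi=\ell_v$, keep only the pairs $x,y$ whose cubes are within distance $M$ and contain at most $M$ sites each. The resulting form $\xi^M$ is of type $\bar b$. By Appendix \ref{appA}, both $\limsup_N[\varphi(\xi-\xi^M)]$ and $\sup_s\|\xi-\xi^M\|_s$ vanish as $M\to\infty$. This proves (i).

By \eqref{b1},
\begin{equation}\label{div}
\cJ_N(\varphi\bar b)=\frac1{\e_NN^d}\int_0^T\sum_z\varphi(t,z/N)\,\nu_t(J(b)\circ\tau_z)\,dt+O(1/N).
\end{equation}
So the limit vanishes when $b$ is a cycle. Using a countable dense family of cycles and Lemma \ref{cycles}, we see that $\zeta(t,\theta)$ is closed for a.e.\ $(t,\theta)$.

For (ii), let $U=\{z:\tau_z\omega_N\notin\cG_\delta\}$. For large $N$ we have $|U|\le2\delta N^d$. By \eqref{cs},
\[
\sum_z|\nu_t(\Xi_z-J(b^\delta)\circ\tau_z)|\le C\sum_{n\le\log^2N}\gamma_*^n\sum_z\one\{n>n_\delta\text{ or }z\in U\}\,\iota_z\Delta_t(x_0,x_n).
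\]
Argue as for \eqref{count}, now with Lemma \ref{geom}(ii). The right side is at most $C(\delta+\varpi(2\delta))N^{d/2}\cE_N(\Delta_t)^{1/2}$. Use (H), \eqref{div}, part (i) for $\bar b^\delta$ and Lemma \ref{slope}, and let $\delta\to0$.
\end{proof}

We return to the conditioned laws $Q_N$, for which $\e_N=1/N$. Put $G=S_s(\zeta)$. Then $\iint q|G|^2<\infty$.

\smallskip
\noindent\textbf{Step 1: the form $\zeta$.} Let $X_t=N^{-d-1}\sum_z\varphi(t,z/N)F\circ\tau_z$, with $F$ local. Both $X_t$ and $\partial_tX_t$ are $O(1/N)$. The Dynkin martingale of $X$ has variance $O(N^{-d})$ under $P_N$. So its mean absolute value under $Q_N$ is $O(N^{1/4-d/2})$, and therefore $\int_0^TN^2\nu_t(L_N^{\la_N}X_t)dt\to0$.

This integral equals $\cJ_N^\la(\varphi\nabla\bar F)+O(1/N)$. By Lemma \ref{blow}(i), $\ell_V-\zeta$ is orthogonal to $\cP_s$ almost everywhere on $\{q>0\}$. It is closed and has slope $V-G$. Theorem \ref{closed} gives
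\begin{equation}\label{ident}
\ell_V-\zeta=\Theta_{V-G}\qquad\text{a.e.\ on }\{q>0\}.
\end{equation}

\noindent\textbf{Step 2: the slope.} By \eqref{Xi} and summation by parts, the left side of Lemma \ref{blow}(ii) equals
\[
-N^{-d}\int_0^T\sum_z\partial_i\varphi(t,z/N)\,\nu_t(h_z)\,dt+o(1).
\]
The probe $h_0$ is bounded. On $\cG_\delta$ it is within $\gamma_*^{n_\delta}$ of a local function. So Lemma \ref{loceq} applies to it, and by \eqref{probe} the limit is $-\iint s\,\partial_i\varphi$. Hence $\nabla s=qG$ in the sense of distributions. It follows that $\rho\in L^2(0,T;H^1)$ and $\nabla\rho=\req'(s)\,qG$.

\smallskip
\noindent\textbf{Step 3: the equation.} Apply Dynkin's formula to $\pi_t^N(\varphi(t,\cdot))$. The martingale is negligible as in Step 1. The generator contributes $\sum_i\cJ^\la_N(\partial_i\varphi\,\ell_{e_i})+O(1/N)$. By Lemma \ref{blow}(i), \eqref{ident} and Step 2,
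\[
\int\rho\varphi\,d\theta\,\Big|_{t=0}^{t=T}-\iint\rho\,\partial_t\varphi=\iint\nabla\varphi\cdot qA(s)(V-G)=\iint\nabla\varphi\cdot\big(\sigma(\rho)V-D(\rho)\nabla\rho\big).
\]
Thus, \emph{for arbitrary initial laws, every limit point of the laws of $\pi^N$ is carried by weak solutions of \eqref{pde}.} A weak solution is determined by its initial datum (Appendix \ref{appB}). This proves Theorem \ref{hydro}.\qed

\section{Proof of Theorem \ref{einstein}}\label{s8}

It suffices to consider a subsequence along which $\la_N\neq0$, $N\la_N$ converges, and $\la_N/|\la_N|\to v$. Write $\nu=\nu_N^{\la_N}=f\mu$.

\subsection{The density profile}
Start the process from $\nu$. Any limit law of $\pi^N$ is stationary and is carried by weak solutions, of total mass $\rho$. For a weak solution $\tilde\rho$, the term $\nabla\tilde\rho\cdot\sigma(\tilde\rho)V$ is a divergence. Hence
\[
\int\tilde\rho^{\,2}d\theta\,\Big|_{t=0}^{t=T}=-2\iint\nabla\tilde\rho\cdot D(\tilde\rho)\nabla\tilde\rho .
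\]
By stationarity, the left side has mean zero. By Theorem \ref{cont}, $\tilde\rho\equiv\rho$ almost surely. So the empirical measure converges in $\nu$-probability to $\rho\,d\theta$.

Apply Lemma \ref{apriori}(ii) without conditioning, divide by $T$, and let $T\to\infty$. This gives
\begin{equation}\label{ep}
\cE_N(\Delta)\le C|\la_N|^2N^d .
\end{equation}
So (H) holds with $T=1$, $\nu_t=\nu$, $\e_N=|\la_N|$, $V=v$ and constant $s\in(0,1)$. Apply Lemma \ref{blow} with $\varphi=1$, and put $\bar\zeta=\iint\zeta$. This is a closed form in $\cH_s$.

\subsection{The response}
Since $\nu$ is invariant, $\cJ^\la_N(\nabla\bar F)=0$ for every local $F$. So $\ell_v-\bar\zeta$ is orthogonal to $\cP_s$.

We claim that $S_s(\bar\zeta)=0$. Put $\Xi=\sum_z\Xi_z$. On the torus, $\sum_z(h_z-h_{z-e_i})=0$. By \eqref{Xi}, $\|\Xi\|_\infty$ therefore decays faster than any power of $N$. Because $|\la_N|$ may be smaller still, we need one more estimate.

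Let $\psi$ be the conditional expectation of $\sqrt f$ under $\mu$, given the number of electrons. By \eqref{ibp}, $\mu(\Xi\psi^2)=0$. Lemma \ref{chain}, Lemma \ref{geom}(ii) and \eqref{ep} give $\Delta(x,y)\le CN^d|\la_N|$ for all pairs of sites. By \eqref{caputo}, $\|\sqrt f-\psi\|_2\le CN^{2d}|\la_N|$. Hence
\[
|\nu(\Xi)|=|\mu(\Xi(f-\psi^2))|\le2\|\Xi\|_\infty\|\sqrt f-\psi\|_2=o(|\la_N|).
\]
The claim follows from Lemma \ref{blow}(ii).

By Theorem \ref{closed}, $\ell_v-\bar\zeta=\Theta_v$. Lemma \ref{blow}(i) now gives, for every $v'\in\R^d$,
\[
\frac{v'\cdot j_N(\la_N)}{|\la_N|}=\cJ^\la_N(\ell_{v'})\to q\langle\Theta_v,\ell_{v'}\rangle_s=v'\cdot\sigma(\rho)v .
\]
It also gives $\cJ_N(\bar b)\to q\langle\Theta_v-\ell_v,\bar b\rangle_s$. The limits do not depend on the further subsequence chosen in Lemma \ref{blow}. This proves (i) and (ii).\qed

\section{Proof of Theorem \ref{sharp}}\label{s9}

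The mechanism is the bottleneck effect familiar from disordered asymmetric exclusion \cite{Kr}. Fix a large integer $L$. Let $\mathcal B\subset\Z$ be a stationary mixing set with $\P(0\in\mathcal B)\le\delta$. Let $\mathcal U$ be an independent uniform coset of $L\Z$. We take
\[
\omega=\big((\Z\setminus\mathcal B)\cup\mathcal U\big)\times\Z^{d-1},
\]
with all marks zero. Then (A1)--(A3) hold.

The weight $W(e)$ of Appendix \ref{appA} is at most $C_L$ everywhere, and at most $3$ at distance more than $2$ from $\mathcal B\times\Z^{d-1}$. Choose $\delta=\delta(L)$ so small that $\E W(e)\le4$. Lemma \ref{slope} then gives $\sigma_{11}(m/2)\ge c_0$, with $c_0>0$ independent of $L$.

Suppose that $\mathcal B\cap[0,N)$ contains an interval of length $n$ with centre $t_0$. We claim that, for small $|\la|$,
\begin{equation}\label{neck}
|e_1\cdot j_N(\la)|\le C\e_L|\la|+C/n,\qquad\e_L=\sum_{h\in\Z^d,\,|h_1|\ge L}|h|e^{-|h|/2},
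\end{equation}
with $C$ independent of $L$.

Fix a smooth $\psi_0$ supported in $[-1/6,1/6]$, with integral $1$. Let $\psi$ be the $N$-periodic extension of $\psi_0((\cdot-t_0)/n)$, and let $\Phi_{xy}$ be its integral from $x_1$ to $y_1$. Then $\Phi_{xy}-\frac nN(y_1-x_1)$ is the gradient of a periodic function. By stationarity,
\[
nN^{d-1}\,e_1\cdot j_N(\la)=\nu^\la_N\Big(\sum_{x,y}r^\la_{xy}\eta_x(1-\eta_y)\Phi_{xy}\Big).
\]
Pairs with $|x-y|>n/6$ contribute $O(N^{d-1})$. Any other pair with $\Phi_{xy}\ne0$ lies in the slab where $\omega$ coincides with $\mathcal U\times\Z^{d-1}$, and so has $|x_1-y_1|\ge L$. Replacing $r^\la$ by $r$ for these pairs costs at most $C\e_L|\la|nN^{d-1}$.

The rates $r$ are symmetric, so the terms $\eta_x\eta_y$ cancel. What remains is $\sum_x\eta_x\sum_{|h|\le n/6}r_{x,x+h}\Phi_{x,x+h}$. This is $O(N^{d-1})$, because $\Phi_{x,x+h}+\Phi_{x,x-h}=O(|h|^2/n)$. We have proved \eqref{neck}. Fix $L$ with $C\e_L\le c_0/2$.

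For (ii), let $\mathcal B$ be an i.i.d.\ set of density $\delta$. It contains arbitrarily long intervals, so \eqref{neck} applies with $n\to\infty$ as $N\to\infty$.

For (i), choose $N_k\geq k$ increasing so fast that the lengths $l_k=\lceil k/|\la_{N_k}|\rceil$ satisfy $\sum_kkl_k/N_k\le\delta$. This is possible because $V_N\to\infty$. For each $k$, place intervals of length $l_k$ with left endpoints in an independent i.i.d.\ subset of $\Z$ of density $k/N_k$. Let $\mathcal B$ be the union of all these intervals. It is a factor of an i.i.d.\ field, hence mixing, and $\P(0\in\mathcal B)\le\delta$. By the Borel--Cantelli lemma, a.s.\ $[0,N_k)$ contains an interval of the $k$-th family for all large $k$. Since $l_k|\la_{N_k}|\to\infty$, \eqref{neck} completes the proof.\qed

\appendix
\section{Estimates on the environment}\label{appA}

\subsection{Ergodic averages}
There are countably many choices of cubes and of prescribed values $n_z$. For each choice, the elementary functions form a separable space in the supremum norm. So the ergodic theorem holds on a single set of full measure, for all local functions and all boxes of macroscopic size. By equicontinuity, it holds uniformly in $s\in[0,1]$ for the functions $\mu_s(F)$. By truncation, it also holds uniformly for $\sum_x^0p_x(s)$. Periodization affects a vanishing fraction of the translates of a local function.

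The inequality $n_zn_{z'}\le n_z^2+n_{z'}^2$, (A2) and the ergodic theorem give
\begin{equation}\label{sums}
\sum_{x,y\in\cV_N}e^{-|x-y|/4}\le CN^d .
\end{equation}
Consider the part of this sum coming from pairs whose cubes are farther apart than $M$, or one of whose cubes contains more than $M$ sites. The same argument shows that this part, divided by $N^d$, vanishes as $N\to\infty$ and then $M\to\infty$. The analogous bounds hold in expectation in infinite volume.

\subsection{Proof of Lemma \ref{geom}}
A cell is the set of lattice points in an intersection of open or closed half-spaces. So it meets lines in intervals. Cells are finite because $R(z)=O(\log(2+|z|))$ a.s., by (A3) and the Borel--Cantelli lemma.

Let $e$ be an edge whose endpoints have images $x\ne y$ under $x_0$. Put $W(e)=M(e)\exp|x-y|$, where $M(e)$ is the number of edges with the same image $\{x,y\}$. For the other edges put $W(e)=0$. In the sum of $\Delta(e)^2/W(e)$ over edges, each pair $\{x,y\}$ receives total weight at most $\exp(-|x-y|)$. So (i) and (ii) follow from the Cauchy--Schwarz inequality, once we know two facts: $\E W(e)<\infty$, and $W$ is uniformly integrable with respect to the uniform distributions on the edges of the tori.

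Let $d\ge2$. Choose a point $z'$ that maximizes $R$ over the cell of one endpoint of $e$. Then $W(e)\le C(1+R(z'))^d\exp(2R(z'))$. Each $z'$ is chosen by at most $C(1+R(z'))^d$ edges. So $\E W(e)<\infty$ by (A3). On the torus,
\[
\sum_eW(e)^2\le C\sum_z\exp(5R_N(z)),
\]
where $R_N$ is the function $R$ of $\omega_N$.

If $R_N(z)=r$, then $[0,N)^d$ contains an empty box of side at least $cr-C$, within distance $Cr$ of $z$. A lattice point $z''$ nearest to its centre satisfies $r+|z-z''|\le C(1+R(z''))$. By (A3) and the ergodic theorem,
\[
\sum_z\exp(5R_N(z))\le C\sum_{z''\in[0,N)^d}\exp(CR(z''))\le CN^d .
\]
This gives uniform integrability, and also $R_N=O(\log N)$.

Let $d=1$. The edges with $W(e)\ne0$ correspond one-to-one to the pairs of consecutive occupied cubes. For such an edge, $W(e)\le C\exp(x^+-x)$, where $x$ is the last site of the left cube. So $\E W(e)<\infty$. By the ergodic theorem, the weights not affected by periodization are uniformly integrable, and $\max_{x\in\cV_N}\exp(x^+-x)=o(N)$. The one gap created by periodization exceeds the gap after the last site of $\cV_N$ by at most a constant depending on $\omega$. Its weight is therefore $o(N)$. Uniform integrability and the logarithmic bound follow.\qed

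\section{Uniqueness of weak solutions}\label{appB}

We know only that $D$ and $f=\sigma V$ are continuous, so we include a proof. It is a version of Kruzhkov's doubling of variables \cite{Kz}; compare \cite{CP}.

Let $\rho$ and $\rho'$ be weak solutions, viewed as functions of two independent space variables $\theta$ and $\theta'$. Their time derivatives lie in $L^2(0,T;H^{-1})$. So they belong to $C([0,T];L^2)$, and the chain rule applies to $\rho-\rho'$ on $\T^{2d}$.

Let $\Phi$ be a smooth, even, convex approximation of the absolute value, with $|\Phi'|\le1$ and $\Phi''$ supported in $[-\e,\e]$. Let $\phi=\phi(\theta-\theta')\ge0$ be smooth. Integrating by parts, with $\nabla_{\theta'}\phi=-\nabla_\theta\phi$, we obtain
\begin{align*}
\frac d{dt}\int_{\T^{2d}}\Phi(\rho-\rho')\phi
={}&-\int_{\T^{2d}}\Phi''(\rho-\rho')\,\phi\,\big(D(\rho)\nabla\rho-D(\rho')\nabla\rho'\big)\cdot(\nabla\rho-\nabla\rho')\\
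&+\int_{\T^{2d}}\big(\Gamma(\rho,\rho')-\Gamma(\rho',\rho)\big)\cdot\nabla_\theta\phi ,
\end{align*}
where $\Gamma(a,b)=\int_b^a(f(a)-f(r))\Phi''(r-b)\,dr$.

As $\e\to0$, we have $\Gamma(a,b)=(f(a)-f(b))\Phi'(a-b)+o(1)$ uniformly. The main term is symmetric in $a,b$. So the second line of the display tends to zero.

For $\phi=1$, the second line vanishes and the mixed terms in the first line integrate to zero. By Theorem \ref{cont},
\[
\int_0^T\!\!\int_{\T^{2d}}\Phi''(\rho-\rho')\big(|\nabla\rho|^2+|\nabla\rho'|^2\big)\le C ,
\]
uniformly in $\e$. For general $\phi$, write
\[
D(\rho)\nabla\rho-D(\rho')\nabla\rho'=D(\rho)(\nabla\rho-\nabla\rho')+(D(\rho)-D(\rho'))\nabla\rho' .
\]
The first part contributes a non-positive term. After integration in time, the second contributes at most $C\|\phi\|_\infty\sup_{|a-b|\le\e}|D(a)-D(b)|$, which tends to zero.

Hence $\int|\rho-\rho'|\phi$ is non-increasing in time. Letting $\phi$ tend to a Dirac mass gives $\|\rho(t)-\rho'(t)\|_{L^1}\le\|\rho(0)-\rho'(0)\|_{L^1}$.\qed

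\end{document}
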